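\documentclass[british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand\Cb{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\oQ{\overline{\mathbb{Q}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\DeclareMathOperator\td{tr.deg.}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\ord{ord}

\title[A uniform Ax--Schanuel theorem on rational spaces]{A uniform Ax--Schanuel theorem on finite-dimensional rational spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

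\begin{document}

\begin{abstract}
We prove, unconditionally, an analogue of the Ax--Schanuel theorem in which analytic germs are replaced by finite-dimensional $\Q$-vector spaces. If $V\subset\Cb^n\times(\Cb^*)^n$ has dimension at most $n$, then for the points $(z,\exp(z))\in V$ with $z$ in such a space, $\exp(z)$ lies in one of boundedly many cosets of proper algebraic subgroups. The bound depends only on $n$, on the degrees of the equations of $V$ and on the dimension of the space.

For systems $z=f(\exp(z))$ we bound the number of solutions in the same way. This extends a finiteness theorem of Mantova and Zannier to any number of variables and makes it uniform. In one variable, any $N$ zeros of an irreducible equation $p(z,\exp(z))=0$ involving both arguments include $\gg\log N$ linearly independent ones.
\end{abstract}

\maketitle

\section{The problem}

Call $z\in\Cb^n$ an \emph{exponential point} of an algebraic set $V\subset\Cb^n\times(\Cb^*)^n$ if $(z,\exp(z))\in V$. Zilber's conjecture \cite{Zil} consists of Schanuel's Conjecture and of the assertion that, barring certain algebraic obstructions, a variety of dimension $n$ has exponential points which are generic over any given finitely generated field.

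Under Schanuel's Conjecture, the exponential points defined over a field of finite transcendence degree lie in a finite-dimensional $\Q$-vector space. One is thus led to ask how many exponential points such a space can hold. For $n=1$, Mantova and Zannier \cite{Man} proved that an irreducible curve $p(x,y)=0$ with $\partial p/\partial x,\partial p/\partial y\ne0$ has only finitely many in each such space. Their proof combines results of G\"unaydin \cite{Gun} and Zannier \cite{Zan} with Baker's theorem and a comparison of heights, so the number obtained depends on the coefficients of $p$ and on the space. The method was taken up by D'Aquino and Eterovi\'c \cite{DE} for Shapiro's conjecture. For the passage from existence to genericity in several variables, see Kirby and Zilber \cite{KZ}, who assume the conjecture on intersections with tori, and Bays \cite{Bays}.

A model for the general answer is Ax's theorem \cite{Ax}. It says that if $\dim V\le n$, then along any analytic curve of exponential points some character $\exp(u\cdot z)$, with $u\in\Z^n\setminus\{0\}$, is constant. We prove that finite-dimensional $\Q$-spaces behave in the same way, and do so uniformly in all the data.

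\begin{thm}\label{thm:main}
For all $n,d,r\ge1$ there is $C=C(n,d,r)$ with the following property. Let $V\subset\Cb^n\times(\Cb^*)^n$ be an algebraic set of dimension at most $n$, defined by polynomials of degree at most $d$, and let $W\subset\Cb^n$ be a $\Q$-subspace of dimension at most $r$. Then there are at most $C$ equations
\[
 \exp(u\cdot z)=c,\qquad u\in\Z^n\setminus\{0\},\quad |u|\le C,\quad c\in\Cb^*,
\]
such that every exponential point of $V$ in $W$ satisfies one of them.
\end{thm}

The hypothesis on the dimension is sharp, as $V=\Cb\times\Cb^*$ and $W=\Q$ show. The points themselves need not be finite in number: the surface $x_2=2\pi iy_1$, $y_2=1$ has the exponential points $(k\log2,2\pi i\,2^k)$ for all $k\in\N$. They are bounded in number, however, when the additive coordinates are algebraic functions of the multiplicative ones.

\begin{thm}\label{thm:finite}
For all $n,d,r\ge1$ there is $C'=C'(n,d,r)$ with the following property. Let $V\subset\Cb^n\times(\Cb^*)^n$ be defined by polynomials of degree at most $d$, and let $W\subset\Cb^n$ be a $\Q$-subspace of dimension at most $r$. Then $W$ contains at most $C'$ exponential points $z$ of $V$ for which the fibre $\{x:(x,\exp(z))\in V\}$ is finite.
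\end{thm}

This covers every system $z=f(\exp(z))$ with $f$ a polynomial map, for instance the one whose solutions are the cycles of length $n$ of $z\mapsto\lambda e^z$, with a bound independent of $\lambda$. In one variable we also control the dependence on $r$.

\begin{thm}\label{thm:one}
Let $p\in\Cb[x,y]$ be irreducible of degree $d$, with $\partial p/\partial x\ne0$ and $\partial p/\partial y\ne0$. A $\Q$-subspace of $\Cb$ of dimension $r$ contains at most $C''(d)(2d^3)^r$ zeros of $p(z,\exp(z))$. Hence among any $N$ zeros there are at least $\log(N/C''(d))/\log(2d^3)$ which are linearly independent over $\Q$.
\end{thm}

All three theorems are unconditional. Their bearing on Zilber's conjecture is as follows. For an algebraically closed field $k\subset\Cb$, let $W_k=\{z\in k:\exp(z)\in k\}$. Schanuel's Conjecture gives $\dim_\Q W_k\le\td k$. Applying the first two theorems to $W_k^n$, we see that any finite bound is enough for the next statement.

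\begin{cor}
Suppose that $\dim_\Q W_k\le s$. Let $V\subset\Cb^n\times(\Cb^*)^n$ be irreducible of dimension $n$, defined by polynomials of degree at most $d$, and such that no monomial $y^u$ with $u\ne0$ is constant on $V$. Then the points $(z,\exp(z))\in V$ with coordinates in $k$ lie on a hypersurface not containing $V$, of degree bounded in terms of $n,d,s$. If $V\to(\Cb^*)^n$ has finite fibres, their number is bounded in terms of $n,d,s$.
\end{cor}

We prove nothing about the \emph{existence} of exponential points, so this paper does not settle whether Schanuel's Conjecture implies Zilber's. The constants come from a compactness argument and are not made explicit.

The Diophantine input consists of Baker's theorem, the bound of Evertse, Schlickewei and Schmidt for unit equations \cite{ESS}, and the quantitative form of Laurent's theorem \cite{Lau} due to Schlickewei and Schmidt \cite{SS}. The last of these depends on the degree of a number field, and most of our work goes into bounding that degree. The idea of doing so by applying unit equations to conjugates is Schmidt's \cite{Sch}; see also \cite{CSZ} for a field-independent bound in several variables. The use of Baker's theorem follows the appendix of \cite{Man}.

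\section{Proof}

We first restate Theorems \ref{thm:main} and \ref{thm:finite} as a transcendence inequality in an elementary extension (\S\ref{sub:ineq}). A minimal counterexample to the inequality is then ruled out in three steps:
\begin{enumerate}
\item a predimension argument shows that the conjugates of its exponentials generate a group of finite rank modulo constants (\S\ref{sub:rank});
\item this forces the exponentials, after a translation, to be algebraic of bounded degree (\S\ref{sub:degree});
\item Baker's theorem lets us discard the contribution of $2\pi i$, after which the theorem of Schlickewei and Schmidt applies (\S\ref{sub:finite}).
\end{enumerate}
Theorem \ref{thm:one} is deduced from Theorem \ref{thm:finite} in the appendix.

\subsection{Reduction to a transcendence inequality}\label{sub:ineq}

Consider the structure with two sorts, $\Cb$ and the group $\Aut(\Cb)$ of all field automorphisms. We equip it with the field operations, $\exp$, the constant $2\pi i$, a predicate for $\Q$, the group law, and the action of $\Aut(\Cb)$ on $\Cb$.

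\begin{notation}
Let $K$ be an ultrapower of this structure by a non-principal ultrafilter on $\N$. It is $\aleph_1$-saturated. The letter $L$ denotes an elementary extension of $K$. We use the same letters for the underlying algebraically closed fields, and write $\Q_K$, $\Q_L$ for the interpretations of $\Q$. The symbols $\N,\Z,\Q$ keep their usual meaning, and all degrees and lengths of tuples are ordinary integers.

Let $G$ be the group sort of $K$. Each $\sigma\in G$ acts on $L$ as a field automorphism which maps $K$ onto $K$ and fixes $\Q_L$ pointwise. It need not commute with $\exp$.

Let $S\subset L$ be the $\Q_L$-linear span of $K$. Every $z\in S^n$ has a \emph{presentation}
\[
 z=q\cdot b=q_1b_1+\dots+q_rb_r,
\]
where $q\in\Q_L^r$ and $b_1,\dots,b_r\in K^n$ are linearly independent over $\Q_K$. Once $b$ is given, we write $\chi(v)=\exp(v\cdot b)$.
\end{notation}

We shall repeatedly use that a finite subset of $L^m$ definable over $K$ is contained in $K^m$. The first application rests on the following theorem.

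\begin{thm}[{\cite[Thm.~1.1]{ESS}}]\label{thm:ess}
Let $\Gamma\subset(\Cb^*)^m$ be a subgroup with $\dim_\Q\Gamma\otimes\Q\le r$, and let $a_1,\dots,a_m\in\Cb^*$. The number of $t\in\Gamma$ with $a_1t_1+\dots+a_mt_m=1$ and no vanishing non-empty subsum is bounded in terms of $m$ and $r$.
\end{thm}

\begin{prop}\label{prop:ml}
Let $y_1,\dots,y_n$ lie in the subgroup of $L^*$ generated by the elements $\sigma(\exp(z))$ with $\sigma\in G$, $z\in S$. If they are multiplicatively independent modulo $K^*$, then they are algebraically independent over $K$.
\end{prop}
\begin{proof}
Otherwise take a polynomial relation with as few terms as possible, and divide it by one of its terms. We obtain $a_1t_1+\dots+a_mt_m=1$ with no vanishing non-empty subsum, where $a_j\in K^*$ and each $t_j$ is a non-trivial Laurent monomial in the $y_i$. For some $r$, the tuple $t$ lies in the image of a homomorphism $\Q_L^r\to(L^*)^m$ definable over $K$. By Theorem \ref{thm:ess} and elementarity, this image contains only finitely many such solutions. Hence $t_j\in K^*$, a contradiction.
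\end{proof}

Our goal is the following statement.

\begin{thm}\label{thm:ineq}
If $z\in S^n\setminus K^n$, then $z$ is not algebraic over $K(\exp(z))$. Hence, if the coordinates of $\exp(z)$ generate a subgroup of $L^*/K^*$ of rank $\rho$, then
\[
 \td_K K(z,\exp(z))\ge\rho+1 .
\]
\end{thm}

The second sentence follows from the first by Proposition \ref{prop:ml}. From now on a \emph{counterexample} is a tuple $z\in S^n\setminus K^n$ which is algebraic over $K(\exp(z))$. It is \emph{minimal} if $n$ is as small as possible. For any counterexample we have $\exp(z)\notin K^n$.

\subsection{Reduction to conjugates of finite rank}\label{sub:rank}

\begin{defn}
The \emph{locus} of a presentation $z=q\cdot b$ is the smallest subvariety $Z\subset\mathbb{A}^r\times\Gm^n$ defined over $K$ which contains $(q,\exp(z))$. The presentation is \emph{rigid} if the stabiliser of $Z$ in $\Gm^n$, acting on the second factor, is finite.
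\end{defn}

The group $\GL_n(\Z)$ acts linearly on $z$ and, compatibly, by monomial substitutions on $y=\exp(z)$. It permutes the one-dimensional subtori of $\Gm^n$ transitively. Thus a presentation fails to be rigid exactly when, after such a change of coordinates, $y_n$ is transcendental over $K(q,y_1,\dots,y_{n-1})$.

\begin{prop}\label{prop:rigid}
Every presentation of a minimal counterexample is rigid.
\end{prop}
\begin{proof}
Suppose that $y_n$ is transcendental over $K(q,y')$, where $y'=(y_1,\dots,y_{n-1})$. The coordinates of $z$ lie in $K(q)$ and are algebraic over $K(y',y_n)$. By the exchange property they are algebraic over $K(y')$. Since $z\notin K^n$, we have $n>1$ and $y'\notin K^{n-1}$. Then $(z_1,\dots,z_{n-1})$ is a shorter counterexample.
\end{proof}

As $K$ and $L$ are algebraically closed, $L^*/K^*$ is a $\Q$-vector space. The next proof imitates the construction of the self-sufficient hull for a predimension, as used in \cite{Zil}.

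\begin{prop}\label{prop:rank}
Let $z=q\cdot b$ be a rigid presentation and $y=\exp(z)$. Then the subspace $M\subset L^*/K^*$ spanned by the $\sigma(y_i)$, for $\sigma\in G$ and $1\le i\le n$, is finite-dimensional.
\end{prop}
\begin{proof}
For a finite-dimensional subspace $A\subset M$, let $t(A)$ be the transcendence degree over $K(q)$ of the preimage of $A$ in $L^*$, and put
\[
 \varepsilon(A)=\dim A-t(A).
\]
By Proposition \ref{prop:ml} this preimage has transcendence degree $\dim A$ over $K$, so $0\le\varepsilon(A)\le r$. The function $\varepsilon$ is non-decreasing, and submodularity of the transcendence degree gives
\[
 \varepsilon(A+A')+\varepsilon(A\cap A')\ge\varepsilon(A)+\varepsilon(A').
\]
Choose $A_0$ of least dimension among the subspaces at which $\varepsilon$ attains its maximum. Taking $A'=A_0$, we find that
\begin{equation}\label{eq:hull}
 \varepsilon(A\cap A_0)=\varepsilon(A)\qquad\text{for every }A.
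\end{equation}
In particular, every subspace at which $\varepsilon$ is maximal contains $A_0$. The group $G$ preserves $M$ and the field $K(q)$, hence also $\varepsilon$. Therefore it preserves $A_0$.

The $u\in\Z^n$ for which the class of $y^u$ lies in $A_0$ form a primitive sublattice. After a change of coordinates we may assume that it is $\Z^k\times\{0\}$. Let $A$ be the span of $y_1,\dots,y_n$. Then $A\cap A_0$ is the span of $y_1,\dots,y_k$ and has codimension $n-k$ in $A$. By \eqref{eq:hull}, $t(A)-t(A\cap A_0)=n-k$, so $y_{k+1},\dots,y_n$ are algebraically independent over $K(q,y_1,\dots,y_k)$. Rigidity forces $k=n$. Thus $A\subset A_0$, and so $M=A_0$.
\end{proof}

\subsection{Reduction to bounded degree}\label{sub:degree}

Let $K_0$ be the algebraic closure of the field $\Q_K$ in $K$. A complex number whose orbit under $\Aut(\Cb)$ has at most $D$ elements is algebraic of degree at most $D$. By elementarity, every element of $K\setminus K_0$ has an infinite orbit under $G$.

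\begin{prop}\label{prop:degree}
If $z=q\cdot b$ is a rigid presentation, then there is $v_0\in\Q_K^r$ such that the coordinates of $\chi(q-v_0)$ are algebraic over $\Q_L$.
\end{prop}
\begin{proof}
Let $Z$ be the locus, and let $\Sigma$ be the set of its points of the form $(v,\chi(v))$ with $v\in\Q_K^r$. Call the points given by $v$ and $v'$ \emph{equivalent} if $\chi(v-v')\in K_0^n$. We claim that there is a proper closed subset $Z'\subset Z$, defined over $K$, such that $\Sigma\setminus Z'$ meets only finitely many equivalence classes.

The claim implies the proposition. Indeed, let $v'$ run over representatives of these classes and $D$ over $\N$. The definable set $\Sigma\setminus Z'$ is covered by the countably many definable sets
\[
 \{(v,\chi(v)):\text{the coordinates of }\chi(v-v')\text{ have degree at most }D\text{ over }\Q_K\}.
\]
By saturation, finitely many of them suffice. The same covering then holds in $L$, and $(q,\chi(q))\in Z\setminus Z'$.

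Suppose that the claim is false. We first construct pairwise inequivalent points $s_j=(v_j,\chi(v_j))\in\Sigma$, for $j\ge1$, such that each proper closed subset of $Z$ over $K$ contains only finitely many of them. Let $R_e$ be the finite-dimensional $K$-space of restrictions to $Z$ of polynomials of degree at most $e$. Given $s_1,\dots,s_j$, choose for each $e\le j$ and each $I\subset\{1,\dots,j\}$ a non-zero element of $R_e$ vanishing at the $s_i$ with $i\in I$, whenever there is one. Then choose $s_{j+1}$ outside the zeros of these finitely many functions and outside the classes of $s_1,\dots,s_j$. If a non-zero element of $R_e$ vanished at $s_{j_1},s_{j_2},\dots$, with $e<j_1<j_2<\cdots$, then the subspaces of $R_e$ vanishing at $s_{j_1},\dots,s_{j_m}$ would form an infinite strictly decreasing chain. So the sequence has the required property.

Put $t_{ij}=\chi(v_i-v_j)$. We next choose $\sigma_1,\sigma_2,\ldots\in G$ recursively so that:
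\begin{itemize}
\item[$(*)$] if $i\ne j$ and $t$ is a coordinate of $t_{ij}$ not in $K_0$, then no positive power of $\sigma_k(t)$ is a Laurent monomial in the coordinates of $\sigma_1(t_{ij}),\dots,\sigma_{k-1}(t_{ij})$.
\end{itemize}
For given $k$, this amounts to countably many conditions of the form $\sigma_k(t)\ne s$, with $t\in K\setminus K_0$ and $s\in K$. Each of them excludes at most one coset of the stabiliser of $t$, which has infinite index in $G$. By B.~H.~Neumann's lemma \cite{Neu}, a group is not a finite union of cosets of subgroups of infinite index. Thus any finitely many of the conditions can be met, and $\sigma_k$ exists by saturation.

Now let $L'$ be an ultrapower of $K$ by a non-principal ultrafilter on the indices $j$. Let $q'\in\Q_{L'}^r$ be the class of the sequence $(v_j)$, and $y'=\chi(q')$. The locus of $q'\cdot b$ is $Z$, so Proposition \ref{prop:rank} applies in $L'$. Hence for some $k$ the coordinates of $\sigma_k(y')$ lie, modulo $K^*$, in the $\Q$-span of those of $\sigma_1(y'),\dots,\sigma_{k-1}(y')$. That is,
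\[
 \sigma_k(y'_m)^N=c_m\,\mu_m\bigl(\sigma_1(y'),\dots,\sigma_{k-1}(y')\bigr)\qquad(1\le m\le n)
\]
for some $N\ge1$, some $c_m\in K^*$ and some Laurent monomials $\mu_m$. These $n$ equations hold with $\chi(v_j)$ in place of $y'$ for infinitely many $j$. Dividing the equations for two such indices $i\ne j$ removes the constants $c_m$. By $(*)$, all coordinates of $t_{ij}$ lie in $K_0$. So $s_i$ and $s_j$ are equivalent, a contradiction.
\end{proof}

We also need to pass from bounded degree to a single number field. The following is a statement about $\Cb$. For fixed $n,r,D$ it is first order, since a field of bounded degree is given by a primitive element and a projection by a matrix.

\begin{prop}\label{prop:field}
For all $n,r,D$ there are $N,D'\ge1$ with the following property. Let $b_1,\dots,b_r\in\Cb^n$ be linearly independent over $\Q$. Then there are a number field $F$ of degree at most $D'$ and a linear projection $\varpi$ of $\Q^r$, with kernel $U=\{v:v\cdot b\in2\pi i\Q^n\}$, such that
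\[
 \chi(Nv)=\chi(N\varpi v)\in(F^*)^n
\]
whenever $v\in\Q^r$ and the coordinates of $\chi(v)$ are algebraic of degree at most $D$.
\end{prop}
\begin{proof}
Let $R$ be the set of such $v$. Choose in $R$ a basis of its $\Q$-span, and let $F$ be generated by the coordinates of the values of $\chi$ on this basis. Then $[F:\Q]\le D':=D^{nr}$. If $t$ is a coordinate of $\chi(v)$ with $v\in R$, then some positive power of $t$ lies in $F$. Therefore the norm of $t$ from $F(t)$ to $F$ equals $\zeta t^e$, where $1\le e\le D$ and $\zeta$ is a root of unity in $F(t)$. As $[F(t):\Q]\le DD'$, there is $N_0$ depending only on $n,r,D$ such that $N_0R$ is contained in
\[
 \Lambda=\{v\in\Q^r:\chi(v)\in(F^*)^n\}.
\]

The group $\chi(\Lambda)$ has finite rank, and $F^*$ is the product of a finite group and a free abelian group, so $\chi(\Lambda)$ is finitely generated. The kernel of $\chi$ embeds in $2\pi i\Z^n$. Hence $\Lambda$ is finitely generated, and we can write $\Lambda=(\Lambda\cap U)\oplus\Lambda_1$. Let $\varpi$ be a projection with kernel $U$ which is the identity on $\Lambda_1$. For $v\in\Lambda$ we have $v-\varpi v\in\Lambda\cap U$, so the coordinates of $\chi(v-\varpi v)$ are roots of unity in $F$. Their orders divide an integer $w$ depending only on $D'$, and we take $N=wN_0$.
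\end{proof}

\subsection{Finiteness}\label{sub:finite}

Baker's theorem \cite[Thm.~2.1]{Bak} says that $\Q$-linearly independent logarithms of algebraic numbers are $\oQ$-linearly independent. The same holds for vectors of such logarithms, as one sees by expressing all their entries in a common $\Q$-basis. Bounding the degrees of the numbers involved and using elementarity, we get:
\begin{equation}\label{eq:baker}
\begin{gathered}
\text{if $b_1,\dots,b_r\in K^n$ are independent over $\Q_K$ and all $\exp(b_i)\in K_0^n$,}\\
\text{then $v\mapsto v\cdot b$ is injective on $K_0^r$.}
\end{gathered}
\end{equation}

For $\theta\in K_0$, write $F_K=\Q_K(\theta)$ and $F_L=\Q_L(\theta)$. These fields are defined in $K$ and in $L$ by the same formula.

\begin{prop}\label{prop:kernel}
If there is a counterexample, then there is a minimal one with a presentation $z=q\cdot b$ such that
\begin{enumerate}
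\item[(a)] $\exp(z)\in F_L^n$ for some $\theta\in K_0$;
\item[(b)] $v\cdot b\notin2\pi i\Q_K^n$ for every non-zero $v\in\Q_K^r$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a minimal counterexample $z=q\cdot b$, and let $y=\exp(z)$. Subtracting an element of $K^n$ from $z$ gives another minimal counterexample. By Propositions \ref{prop:rigid} and \ref{prop:degree}, we may therefore assume that the coordinates of $y$ have degree at most $D$ over $\Q_L$, for some $D\in\N$. Consider the definable set of rational vectors $v$ for which the coordinates of $\chi(v)$ have degree at most $D$. Choose among its $K$-points a basis of their $\Q_K$-span. By elementarity, $q$ is a $\Q_L$-linear combination of this basis. After changing the presentation accordingly, we may also assume that all $\exp(b_i)$ lie in $K_0^n$.

We claim that $q$ is algebraic over $K(y)$. By elementarity, the points of the locus $Z$ with coordinates in $K_0$ are Zariski dense in it, so $Z$ is defined over $K_0$. Each coordinate $z_m$ satisfies an equation $g_m(y,z_m)=0$ over $K$ whose leading coefficient $a_m(y)$ is non-zero. The equation $g_m(t,(v\cdot b)_m)=0$ then holds at all points $(v,t)$ of $Z$. Choose a $K_0$-point $(v,t)$ of $Z$ with all $a_m(t)\ne0$. If the claim were false, the fibre of $Z\to\Gm^n$ over $t$ would have positive dimension, and hence infinitely many $K_0$-points. On this fibre $v\cdot b$ takes only finitely many values, contrary to \eqref{eq:baker}. This proves the claim.

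Apply Proposition \ref{prop:field} in $K$, obtaining $N$, $\theta$ and $\varpi$. Its conclusion persists in $L$. Put $\tilde z=N(\varpi q)\cdot b$. Then $\exp(\tilde z)=y^N\in F_L^n$. We have $\tilde z\notin K^n$, because $y\notin K^n$. Moreover $\tilde z\in K(q)^n$ is algebraic over $K(y^N)$, by the claim. So $\tilde z$ is a minimal counterexample satisfying (a). Presenting it in a basis of $\varpi(\Q_K^r)\cdot b$ gives (b).
\end{proof}

The last ingredient is the following.

\begin{thm}[{\cite[Thm.~1]{SS}}]\label{thm:ss}
Let $F$ be a number field, let $P_1,\dots,P_k\in F[x_1,\dots,x_s]$ be non-zero of degree at most $\delta$, and let $\alpha_1,\dots,\alpha_k\in(F^*)^s$. Partition $\{1,\dots,k\}$ into blocks. Suppose that $x=0$ is the only $x\in\Z^s$ such that $\alpha_i^x=\alpha_j^x$ whenever $i$ and $j$ are in the same block. Consider the $x\in\Z^s$ such that $\sum_{i\in I}P_i(x)\alpha_i^x$ vanishes for every block $I$, but for no non-empty proper subset $I$ of a block. Their number is bounded in terms of $s$, $k$, $\delta$ and $[F:\Q]$.
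\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Suppose that there is a counterexample, and take $z=q\cdot b$ as in Proposition \ref{prop:kernel}. Let $y=\exp(z)$ and let $Z$ be the locus. By (a) and elementarity, the $F_K$-points of $Z$ are Zariski dense. So the ideal of $Z$ has finitely many generators of the form
\[
 f_l(X,Y)=\sum_{u\in U_l}P_{l,u}(X)\,Y^u,\qquad U_l\subset\Z^n\text{ finite},\quad P_{l,u}\in F_K[X].
\]
Any subsum vanishing at $(q,y)$ lies in the ideal. After splitting the generators, we may therefore assume that no non-empty proper subsum of any $f_l$ vanishes at $(q,y)$. The group
\[
 H=\{t\in\Gm^n: t^u=t^{u'}\text{ for all }l\text{ and all }u,u'\in U_l\}
\]
multiplies each $f_l$ by scalars, so it stabilises $Z$. By Proposition \ref{prop:rigid}, it is finite. We now discard the $f_l$ which have a single term. This does not change $H$.

Let $E$ be the set, definable over $K$, of those $v\in\Q_L^r$ for which $\chi(v)\in F_L^n$ and each remaining $f_l$ vanishes at $(v,\chi(v))$, with no vanishing non-empty proper subsum. It contains $q$. We show that it is finite. This gives $q\in K^r$, which is absurd.

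By elementarity, it is enough to bound the size of the corresponding set in $\Cb$. The bound must hold for all number fields $F$ and all polynomials $P_{l,u}$ over $F$ of bounded degrees, and for all $b$ satisfying the analogue of (b). A finite subset of that set, other than $\emptyset$ and $\{0\}$, generates a lattice $\Lambda\subset\Q^r$ of rank $s$, with $1\le s\le r$ and $\chi(\Lambda)\subset(F^*)^n$. In a basis of $\Lambda$, the equations $f_l(v,\chi(v))=0$ take the shape considered in Theorem \ref{thm:ss}, with one block for each $l$. The polynomials which occur are non-zero, since no single term vanishes at our points. If $v\in\Lambda$ and $\chi(v)\in H$, then $\chi(v)$ is a torsion point, so $v=0$ by (b). Theorem \ref{thm:ss} therefore gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:finite}]
An algebraic set defined by polynomials of degree at most $d$ is defined by boundedly many of them, and its dimension is a definable function of their coefficients. Suppose that Theorem \ref{thm:main} fails for some $n,d,r$. Choose for each $C\in\N$ a pair $V,W$ for which that constant does not work, and pass to the ultrapower. We obtain an algebraic set $V$ over $K$ of dimension at most $n$, and vectors $b_1,\dots,b_r\in K^n$, such that the conditions
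\[
 q\text{ is rational},\quad(q\cdot b,\chi(q))\in V,\quad \chi(q)^u\ne c\quad(u\in\Z^n\setminus\{0\},\ c\in K^*)
\]
are finitely satisfiable in $K$. Realise them in some $L$, and put $z=q\cdot b$. The coordinates of $\exp(z)$ are multiplicatively independent modulo $K^*$. Theorem \ref{thm:ineq} gives $\td_KK(z,\exp(z))\ge n+1$, contrary to $\dim V\le n$.

For Theorem \ref{thm:finite}, note that a finite fibre has at most $d^n$ points by B\'ezout's inequality, so finiteness of the fibre is a first-order condition. If the theorem failed, we would obtain in the same way $V$ and $b$ over $K$ with infinitely many exponential points $q\cdot b$ having finite fibre. In a suitable $L$ there is then such a point $z\notin K^n$. It is algebraic over $K(\exp(z))$, contrary to Theorem \ref{thm:ineq}.
\end{proof}

\section{Appendix}

Here we prove Theorem \ref{thm:one}, by covering the zeros with exponentially many translates of spaces whose dimension depends only on $d$. The first proposition counts classes in the sense of Zannier \cite{Zan}. Throughout, $p$ is as in the theorem.

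We use two standard facts. First, a polynomial equation with complex coefficients, when restricted to $\oQ^m$, is equivalent to a system of equations over $\oQ$ of no larger degree: expand the coefficients in a $\oQ$-basis of $\Cb$. By B\'ezout's inequality, a subset of $\oQ^m$ cut out by such equations of degree at most $\delta$ has at most $\delta^m$ irreducible components.

Second, if $y_1,\dots,y_m\in\Cb^*$ are multiplicatively independent modulo $\oQ^*$, then the differentials $dy_i/y_i\in\Omega_{\Cb/\oQ}$ are linearly independent over $\oQ$. This follows by taking residues along the prime divisors of a smooth projective model of $\oQ(y_1,\dots,y_m)$; see also \cite{Ax}.

\begin{prop}\label{prop:classes}
Let $W\subset\Cb$ have dimension $r$ over $\Q$. With at most $4d^2$ exceptions, the zeros of $p(z,\exp(z))$ in $W$ lie in at most $(2d^2)^r$ cosets of
\[
 W_0=\{z\in W:\exp(z)\in\oQ\}.
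\]
\end{prop}
\begin{proof}
Call $z\in\Cb$ \emph{exceptional} if the leading coefficient, the constant coefficient or the discriminant of $p$, as a polynomial in $y$, vanishes at $z$. There are at most $4d^2$ such numbers. Let $b_1,\dots,b_r$ be a basis of $W$, and for $q\in\oQ^r$ put
\[
 z(q)=q\cdot b,\qquad\omega(q)=\sum_iq_i\,\frac{d\exp(b_i)}{\exp(b_i)}\in\Omega_{\Cb/\oQ}.
\]
For a derivation $\partial$ of $\Cb$, let $p^\partial$ be obtained by applying $\partial$ to the coefficients of $p$, and set
\[
 E_\partial(q,y)=p^\partial(z(q),y)+p_x(z(q),y)\sum_iq_i\,\partial b_i+y\,p_y(z(q),y)\,\langle\omega(q),\partial\rangle .
\]
Suppose that $z(q)$ is not exceptional and $p(z(q),y)=0$. Differentiating this equation shows that $E_\partial(q,y)=0$ if and only if $\partial y/y=\langle\omega(q),\partial\rangle$.

Let $X\subset\oQ^r$ be the common zero set, as $\partial$ varies, of the resultants in $y$ of $p(z(q),y)$ and $E_\partial(q,y)$, both regarded as having degree $\deg_yp$. These resultants have degree at most $2d^2$ in $q$, so $X$ has at most $(2d^2)^r$ components. If $q$ is rational and $z(q)$ is a non-exceptional zero, then $q\in X$, as we see by taking $y=\exp(z(q))$.

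Conversely, let $q\in X$ with $z(q)$ not exceptional. For each root $y$ of $p(z(q),y)$, the derivations with $E_\partial(q,y)=0$ form a $\Cb$-subspace. These finitely many subspaces cover the space of all derivations, so one of them is the whole space. For the corresponding root we have $dy/y=\omega(q)$. By the second fact above, $\omega(q)$ lies in the $\Q$-span of the forms $d\exp(b_i)/\exp(b_i)$, and a $\Q$-basis of this span is independent over $\oQ$. In such a basis, the coordinates of $\omega$ are linear functions which take only rational values on the open subset of $X$ where $z(q)$ is not exceptional. They are therefore constant on each component meeting that subset. Finally, if $q,q'$ are rational and $\omega(q)=\omega(q')$, then $z(q)-z(q')\in W_0$.
\end{proof}

\begin{prop}\label{prop:logs}
Let $W_0\subset\Cb$ have dimension $s$ over $\Q$, with $\exp(W_0)\subset\oQ$. Then $W_0$ contains at most $d^{s+1}C'(1,d,d^2+1)$ zeros of $p(z,\exp(z))$.
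\end{prop}
\begin{proof}
Let $\lambda_1,\dots,\lambda_s$ be a basis of $W_0$. By Baker's theorem, $q\mapsto q\cdot\lambda$ is injective on $\oQ^s$. Each zero in $W_0$ gives a point of
\[
 Y=\{(q,y)\in\oQ^{s}\times\oQ:p(q\cdot\lambda,y)=0\},
\]
which has at most $d^{s+1}$ components. The polynomial $p(x,y)$ is non-zero for each fixed $y$, so the fibres of $y$ on $Y$ have at most $d$ points. Hence each component is a point, or a curve on which $y$ is a non-constant function of degree at most $d$.

Let $\mathcal D$ be the smooth projective model of such a curve. Over $\Cb$, the function $z=\sum\lambda_iq_i$ on $\mathcal D$ satisfies $p(z,y)=0$. The resulting map from $\mathcal D$ to the curve $p=0$ has degree at most $d$, so $z$ has degree at most $d^2$. At a point $P\in\mathcal D(\oQ)$, the Laurent coefficients of the $q_i$ in a local parameter defined over $\oQ$ are algebraic. Since the $\lambda_i$ are independent over $\oQ$, it follows that
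\[
 \ord_Pz=\min_i\ord_Pq_i .
\]
Thus the poles of all the $q_i$ are bounded by the polar divisor of $z$, and these functions span a space of dimension at most $d^2+1$. Consequently the zeros arising from this component span a $\Q$-space of dimension at most $d^2+1$. By Theorem \ref{thm:finite}, there are at most $C'(1,d,d^2+1)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For each coset $z_0+W_0$ given by Proposition \ref{prop:classes}, apply Proposition \ref{prop:logs} to the polynomial $p(z_0+x,\exp(z_0)y)$. The number of zeros in $W$ is at most
\[
 4d^2+(2d^2)^r\,d^{r+1}\,C'(1,d,d^2+1)\le C''(d)\,(2d^3)^r .
\]
The last assertion follows by taking for $W$ the span of the given zeros.
\end{proof}

\begin{rem}
The zeros in the infinite-dimensional space $W+\oQ$ are bounded in the same way. Let $k$ be the algebraic closure of the field generated by $W$, $\exp(W)$ and the coefficients of $p$, so that $\td k\le2r+(d+1)^2$. If $w+\alpha$ is a zero with $w\in W$ and $\alpha\in\oQ$, then $\exp(\alpha)\in k$. By the Lindemann--Weierstrass theorem, these $\alpha$ span a $\Q$-space of dimension at most $\td k$. Theorem \ref{thm:one} thus applies with $3r+(d+1)^2$ in place of $r$.
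\end{rem}

\end{document}
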